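\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\dd}{\mathsf{d}}
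\newcommand{\su}{\mathfrak{su}(2)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}

\title[Kapustin--Witten flow lines and Stokes constants]{The Kapustin--Witten equations on Seifert knot complements and the Stokes constants of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Witten proposed that the Stokes constants of complex Chern--Simons theory count solutions to the Kapustin--Witten equations on a cylinder. We carry out this count for torus knots. The isolated solutions that join the abelian flat connection to an irreducible one are in bijection with the Borel singularities of the large color expansion of the Jones polynomial. They are nondegenerate, and they reproduce every Stokes jump up to sign. More generally, for any fiber of a Seifert fibered homology sphere we prove a sharp bound for the action, and we show that the solutions attaining it are the points of projective spaces attached to the roots of the Alexander polynomial. No symmetry of the solutions is assumed.
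\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Let $M$ be an oriented Riemannian 4-manifold. We write an $\mathrm{SL}(2,\C)$-connection on the trivial bundle as $\cA=\nabla+i\Phi$, where $\nabla$ is an $\mathrm{SU}(2)$-connection and $\Phi$ is an $\su$-valued 1-form. Its curvature is $\cF$ and its covariant exterior derivative is $\cD$. On $\mathfrak{sl}(2,\C)$, the symbols $\Re$, $\Im$, and $\overline a=-a^*$ refer to the real form $\su$, and $\langle a,b\rangle=\frac12\Re\tr(ab^*)$. The \emph{Kapustin--Witten equations} \cite{KW} with angle $\theta\in[0,\pi)$ are
\begin{equation}\label{eq:KW}
 \ast\overline{\left(e^{i\theta}\cF\right)}=e^{i\theta}\cF,\qquad d_\nabla^*\Phi=0.
\end{equation}
For $2\theta\not\equiv0\pmod\pi$, solutions on closed manifolds have $\cF=0$, so one has to look at noncompact spaces. Nagy and Oliveira \cite{NO} studied finite energy solutions on ALE and ALF spaces. On $\R^3\times\mathbb S^1$ they showed that the nontrivial ones are forced to be circle invariant, and come from monopoles.

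The link with quantum topology comes from cylinders $\R\times Y$, where \eqref{eq:KW} is the gradient flow of the real part of a rotated complex Chern--Simons functional. The perturbative series of Chern--Simons theory diverge in general, and their Borel sums jump across certain rays. By analogy with finite dimensional integrals, Witten \cite{W11} proposed that these jumps count solutions to \eqref{eq:KW} that join two flat connections. A knot in $Y$ enters as a prescribed singularity of $\cA$, of the type introduced in \cite{GuW}. The jumps have been computed in many examples from the quantum invariants; see \cite{GMP,GGM,GP}, and \cite{W11,HiM,Ch} for torus knots. As far as we know, they have not been obtained for any nontrivial knot by solving \eqref{eq:KW}. We do this for all torus knots.

\smallskip

Our setting is the following. Let $Y$ be an integral homology 3-sphere with an effective circle action without fixed points, generated by a vector field $\xi$ of period $2\pi$. Let $K$ be an orbit, with isotropy of order $p_0\geqslant1$. Let $p_1,\dots,p_n$ be the orders of the isotropy groups of the other exceptional orbits, and put $P=p_1\cdots p_n$. The $(p,q)$ torus knot in $\mathbb S^3$ has $p_0=1$ and $(p_1,p_2)=(p,q)$. Let
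\[
 X=Y-K,\qquad M=\R\times X,\qquad \cO=Y/\mathbb S^1,\qquad \cO^\circ=X/\mathbb S^1 .
\]
Choose any orbifold metric $g_\cO$, with Hodge star $\star$, and a connection form $\eta$ with $\eta(\xi)=1$ and $d\eta=\kappa\,\mathrm{vol}_\cO$, where $\kappa$ is constant. Orient $\cO$ so that $\kappa>0$. We give $M$ the metric $dt^2+\eta^2+g_\cO$ and the orientation $dt\wedge\eta\wedge\mathrm{vol}_\cO$. Since $Y$ is a homology sphere,
\begin{equation}\label{eq:vol}
 \kappa\,\mathrm{Vol}(Y)=\frac{4\pi^2}{p_0P}.
\end{equation}
Let $r$ be a smooth positive function on $\cO^\circ$ which, near the puncture, is the modulus of a holomorphic uniformizing coordinate. By \eqref{eq:vol} there is a function $G$ on $\cO^\circ$ with $\dv\grad G=-\kappa P$, such that $G-\log r$ extends smoothly to $\cO$. The 1-form $\varpi=P\eta+\star dG$ on $X$ is closed and coclosed, and has period $2\pi$ on a meridian. Fix
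\[
 \zeta=\alpha+i\gamma,\quad\gamma>0,\qquad\text{and let}\qquad \h=\diag(i,-i),\qquad \cA_\zeta=d+\zeta\,\h\,\varpi .
\]
Then $\cA_\zeta$ is the abelian flat connection whose meridional holonomy has eigenvalues $e^{\pm2\pi i\zeta}$. It solves \eqref{eq:KW} for all $\theta$. We write $a\lesssim b$ for $a=O(b)$.

\begin{definition}[Flow lines]\label{def:flow}
A \emph{flow line} is a smooth solution $\cA$ to \eqref{eq:KW} on $M$, for some $\theta$, such that
\begin{enumerate}
\item $\cF\in L^2(M)$;
\item $|\cA-\cA_\zeta|\lesssim r^{\delta-1}$ for some $\delta>0$, and $\Phi(\partial_t)$ and $\Phi(\xi)$ are bounded;
\item the translates $\cA(\cdot+T)$ converge in $C^\infty_{\mathrm{loc}}(M)$, to $\cA_\zeta$ as $T\to-\infty$, and to the pullback of an irreducible flat connection $\cA_+$ on $X$ as $T\to+\infty$.
\end{enumerate}
Its \emph{action} is
\[
 S=-\frac1{8\pi^2}\int_M\tr(\cF\wedge\cF)=\frac{e^{-2i\theta}}{4\pi^2}\|\cF\|_{L^2}^2 .
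\]
Let $\cM(S)$ be the space of flow lines of action $S$, modulo smooth $\mathrm{SU}(2)$ gauge transformations and translations in $t$, with the quotient $C^\infty_{\mathrm{loc}}$ topology.

A \emph{decaying Jacobi field} is a smooth solution $a$ to the linearization of \eqref{eq:KW}, such that $|a|\lesssim e^{-\epsilon|t|}r^{\delta-1}$ for some $\epsilon,\delta>0$, and such that $a(\partial_t)$, $a(\xi)$, and their $\nabla_t$ and $\nabla_\xi$ derivatives are bounded. A flow line is \emph{nondegenerate} if every decaying Jacobi field is the sum of an infinitesimal translation and an infinitesimal gauge transformation.
\end{definition}

The action is the difference of the Chern--Simons invariants of the two ends, and it determines $\theta$. The circle acts on each $\cM(S)$ by pullback. Condition (2) says that $\cA$ has the same residue along $\R\times K$ as $\cA_\zeta$. No rate of convergence is assumed in (3).

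\subsection*{Main results}

For $m\in\Z$, let
\[
 S_m=\frac P{p_0}\left(\zeta-\frac m{2P}\right)^2 .
\]
These numbers are distinct and lie on a parabola. Our first theorem says that no action lies inside this parabola, and that the flow lines on it are exactly the symmetric ones.

\begin{Mtheorem}\label{M1}
The action of every flow line satisfies
\begin{equation}\label{eq:bound}
 \bigl(\Im\sqrt S\,\bigr)^2\geqslant\frac{P\gamma^2}{p_0}.
\end{equation}
The following are equivalent: equality holds in \eqref{eq:bound}; the flow line is a fixed point of the circle action on $\cM(S)$; $S=S_m$ for some $m\in\Z$. In particular, $\cM(S)$ has no isolated points unless $S$ is one of the $S_m$.
\end{Mtheorem}

Let $\Lambda_m$ be the trivial line bundle on $X$ with the flat connection $d+\frac{im}{2P}\varpi$. Its square descends to $\cO^\circ$, and we put
\[
 V_m=H^1(\cO^\circ;\Lambda_m^2).
\]
The orbifold fundamental group of $\cO^\circ$ is $\Z_{p_1}*\dots*\Z_{p_n}$, and $\Lambda_m^2$ has holonomy $e^{-2\pi im/p_j}$ along the $j$th exceptional orbit. Hence
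\begin{equation}\label{eq:dim}
 \dim V_m=\max\bigl(\#\{j\geqslant1: p_j\nmid m\}-1,\,0\bigr).
\end{equation}
This is the multiplicity of $e^{2\pi im/P}$ as a root of the Alexander polynomial of $K$, which is $(x-1)(x^P-1)^{n-1}\prod_{j\geqslant1}(x^{P/p_j}-1)^{-1}$; see \cite{EN}.

\begin{Mtheorem}\label{M2}
For every $m\in\Z$ there is a natural bijection
\[
 \cM(S_m)\cong\mathbb P(V_m).
\]
Every flow line of action $S_m$ is nondegenerate. The holonomy of its limit $\cA_+$ along the $j$th exceptional orbit has trace $2\cos(\pi m/p_j)$.
\end{Mtheorem}

Now let $K$ be the $(p,q)$ torus knot, so $P=pq$, and let $\tau(z)=2\sinh(pz)\sinh(qz)/\sinh(Pz)$. Up to an elementary prefactor, the series attached to $\cA_\zeta$ in the expansion of the colored Jones polynomial $J_N(K;e^\hbar)$, with $N\hbar=4\pi i\zeta$ fixed, is
\begin{equation}\label{eq:series}
 Z(\hbar)=\sum_{j\geqslant0}\frac{\tau^{(2j)}(2\pi i\zeta)}{j!}\left(\frac\hbar{4P}\right)^j;
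\end{equation}
see \cite{Ro,HiM}. The series attached to an irreducible flat connection $\rho$ is the single term
\[
 Z_\rho(\hbar)=\sqrt{-\pi\,\mathbb T(\rho)/\hbar},\qquad \mathbb T(\rho)=\tfrac1P\bigl(4-(\tr\rho(x))^2\bigr)\bigl(4-(\tr\rho(y))^2\bigr),
\]
where $x$ and $y$ are the two exceptional orbits. Up to sign, $\mathbb T(\rho)$ is the twisted Reidemeister torsion \cite{HiM}. The next result is Witten's prediction for $Z$, up to the sign of each jump.

\begin{corollary}\label{cor}
Let $K$ be the $(p,q)$ torus knot. For each $m\in\Z$ divisible by neither $p$ nor $q$, the space $\cM(S_m)$ is a single nondegenerate point. No other $\cM(S)$ has an isolated point. The jump of the Borel sum of $Z$ across any ray $\ell$ in the $\hbar$-plane is
\begin{equation}\label{eq:jump}
 \sum_{\cA}\pm\,e^{4\pi^2S(\cA)/\hbar}\,Z_{\cA_+}(\hbar),
\end{equation}
where $\cA$ runs over the isolated flow lines with $-S(\cA)\in\ell$.
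\end{corollary}

\begin{remark}
We do not orient the moduli spaces, so we do not determine the signs in \eqref{eq:jump}. For $S$ different from all $S_m$, we do not prove that $\cM(S)$ is empty or compact. We prove that the circle acts on it without fixed points, so any component that is a compact manifold has Euler characteristic zero. Our results do not address the other conjecture of Witten \cite{W12}, which involves the Nahm pole boundary condition.
\end{remark}

Main Theorem \ref{M1} rests on an identity in which the excess in \eqref{eq:bound} measures the failure of $\nabla_\xi+\cot\theta\,\Phi(\xi)$ to be a symmetry. For product circles, invariance theorems were proved in \cite{NO}, where a similar shift of $\nabla$ by $\Phi$ appears, and by He and Mazzeo \cite{HeM} through a Weitzenb\"ock formula. To an invariant solution we attach a second, flat, connection. This extends to nontrivial Seifert fibrations the commuting operators of Gaiotto and Witten \cite{GaW}. Its holonomy turns out to be one of the reducible, nonabelian representations of Burde \cite{Bu} and de Rham \cite{dR}, which explains the Alexander polynomial. The existence proof uses harmonic bundles \cite{Si,Mo}, and follows the method of exhaustion by Dirichlet problems; cf.\ \cite{Do,We}. The analogous classification of Seiberg--Witten flow lines on Seifert manifolds is due to Mrowka, Ozsv\'ath, and Yu \cite{MOY}.

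\subsection*{Organization of the paper}
Section \ref{sec:energy} contains the energy identity. In Section \ref{sec:reduced} we rewrite the equations for invariant solutions as one equation for a Hermitian metric on a flat bundle, and in Section \ref{sec:analysis} we prove estimates for it. Flow lines are constructed in Section \ref{sec:construction}. The main results are proved in Section \ref{sec:proofs}.

\section{The energy identity}\label{sec:energy}

Throughout, $c=\cos\theta$ and $s=\sin\theta$. Subscripts $t,\xi,1,2$ denote components in an oriented orthonormal coframe $dt,\eta,e^1,e^2$.

The set $\R\times K$ has codimension two, and logarithmic cutoffs in $r$ give two standard facts. First, there are circle invariant functions $\chi\in C_c^\infty(M)$ that tend to $1$, with $\|d\chi\|_{L^2}\to0$ and $\|\partial_t\chi\|_{L^\infty}\to0$. One takes $\chi=\chi_1(t/T)\chi_2(r)$, and chooses $\chi_2$ after $T$. Second, $\R\times K$ is \emph{removable} in the following sense. Suppose that near each of its points $f$ is bounded or has square integrable gradient. If $(\dv\grad+b\,\partial_t)f\geqslant f_1$ on $M$, where $b$ is a constant and the negative part of $f_1$ is locally integrable on $\R\times Y$, then the inequality holds weakly on $\R\times Y$.

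For any smooth $\cA$, not necessarily a solution, and for $Z\in\{\partial_t,\xi\}$, put
\[
 \cG=e^{i\theta}\cF,\qquad \nu=d_\nabla^*\Phi,\qquad \Xi_Z=\iota_Z\cF+i\,\cD(\Phi(Z)).
\]
On sections of the adjoint bundle, $\cD^*\cD=\nabla^*\nabla-\sum_j(\ad\Phi_j)^2+i\ad\nu$. This operator is real when $\nu=0$.

\begin{lemma}\label{lem:div}
For every smooth $\cA$,
\[
 \Im\cD^*\Xi_Z=\nabla_Z\nu,\qquad \cD^*\bigl(\iota_{\partial_t}{\ast\overline\cG}\bigr)=0,\qquad \cD^*\bigl(\iota_\xi{\ast\overline\cG}\bigr)=\kappa\,\overline\cG_{t\xi}.
\]
\end{lemma}

\begin{proof}
The form $\Xi_Z=\iota_ZF_\nabla+i(\iota_Zd_\nabla\Phi+d_\nabla\iota_Z\Phi)$ is the derivative of $\cA$ under the $\nabla$-horizontal lift of the flow of $Z$. The derivative of $\nu$ in a direction $a$ is $\Im\cD^*a$. As $Z$ is a Killing field, the first formula follows. The Bianchi identity says that $\Theta=\ast\overline\cG$ satisfies $\cD^*\Theta=0$. Hence $\cD^*\iota_Z\Theta=\sum_{j<k}(dZ^\flat)_{jk}\Theta_{jk}$, which gives the other two.
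\end{proof}

Now let
\[
 \varphi=\Phi(\xi),\qquad W=\iota_\xi\cG,\qquad W'=\iota_\xi{\ast\overline\cG},\qquad \omega=-ie^{-i\theta}=-s-ic,
\]
and
\begin{equation}\label{eq:U}
 U=sW-\cD\varphi=e^{i\theta}\bigl(s\,\Xi_\xi-c\,\cD\varphi\bigr).
\end{equation}
If $s\ne0$, the second expression shows that $U=0$ exactly when $\cA$ is invariant under the lift
\[
 \cL=\nabla_\xi+\cot\theta\,\varphi
\]
of $\xi$ to the bundle.

\begin{proposition}\label{prop:point}
Every smooth $\cA$ with $\Phi_t=0$ satisfies
\begin{equation}\label{eq:off}
 |U|^2+\langle\omega U,W-W'\rangle-\langle U_\xi,\nu\rangle
 =\tfrac s4\ast\Re\bigl(\omega\tr(\cG\wedge\cG)\bigr)+\tfrac\kappa2\,\partial_t|\varphi|^2+\dv\mathsf j,
\end{equation}
where $\mathsf j=\langle i\varphi,\Xi_\xi\rangle+\langle\omega\varphi,W'\rangle+\langle\varphi,\nu\rangle\eta$. If $\cA$ also solves \eqref{eq:KW}, then
\begin{equation}\label{eq:on}
 |U|^2=\tfrac{s^2}2|\cF|^2+\tfrac\kappa2\,\partial_t|\varphi|^2+\dv\mathsf j,\qquad |\mathsf j|\lesssim|\varphi|\,(|U|+|\cF|).
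\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla_\xi\varphi=-U_\xi$ and $\Im\cF_{t\xi}=\nabla_t\varphi$. So Lemma \ref{lem:div} gives
\begin{align*}
 \langle i\cD\varphi,\Xi_\xi\rangle-\dv\langle i\varphi,\Xi_\xi\rangle&=\langle\varphi,\nabla_\xi\nu\rangle=\langle U_\xi,\nu\rangle+\dv(\langle\varphi,\nu\rangle\eta),\\
 \langle\omega\cD\varphi,W'\rangle-\dv\langle\omega\varphi,W'\rangle&=\kappa\langle-i\varphi,\overline\cF_{t\xi}\rangle=\tfrac\kappa2\partial_t|\varphi|^2.
\end{align*}
Substituting $\cD\varphi=sW-U$, and using $\omega+\overline\omega=-2s$, we get
\begin{align*}
 \langle i\cD\varphi,\Xi_\xi\rangle&=|\cD\varphi|^2+\langle\cD\varphi,\omega W\rangle=|U|^2+\langle\omega U,W\rangle,\\
 \langle\omega\cD\varphi,W'\rangle&=s\langle\omega W,W'\rangle-\langle\omega U,W'\rangle.
\end{align*}
Also $\ast\tr(\cG\wedge\cG)=2\sum_j\tr(\cG_{\xi j}(\ast\cG)_{\xi j})$, so $\langle\omega W,W'\rangle=-\frac14\ast\Re(\omega\tr(\cG\wedge\cG))$. Adding the two identities proves \eqref{eq:off}. For a solution, $W=W'$, $\nu=0$, and $\ast\tr(\cG\wedge\cG)=-2|\cF|^2$.
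\end{proof}

\begin{proposition}\label{prop:energy}
Every flow line has $\Phi_t=0$, its field $\varphi$ tends to zero in $C^\infty_{\mathrm{loc}}$ as $t\to+\infty$, and
\begin{equation}\label{eq:energy}
 \|U\|_{L^2}^2=2\pi^2\left(\bigl(\Im\sqrt S\,\bigr)^2-\frac{P\gamma^2}{p_0}\right).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:div} with $Z=\partial_t$ gives $\cD^*\cD\Phi_t=0$. So $|\Phi_t|^2$ is a bounded subharmonic function on $\R\times Y$. It is therefore constant, and it is zero by the limit at $-\infty$. For the flat limit $\cA_+$, the same lemma with $Z=\xi$ gives $\cD^*\cD\varphi=0$, so $\dv\grad|\varphi|^2=2|\cD\varphi|^2$ on $X$. As $\varphi$ is bounded, $\cD\varphi=0$, and then $\varphi=0$ by irreducibility.

Multiply \eqref{eq:on} by $\chi^2$ and integrate. By bounded convergence and \eqref{eq:vol},
\[
 \frac\kappa2\int_M\chi^2\,\partial_t|\varphi|^2\longrightarrow-\frac\kappa2\gamma^2P^2\,\mathrm{Vol}(Y)=-\frac{2\pi^2P\gamma^2}{p_0}.
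\]
The divergence term is $O\bigl(\|d\chi\|_{L^2}(\|\chi U\|_{L^2}+\|\cF\|_{L^2})\bigr)$. This shows first that $U\in L^2$, and then that this term tends to zero. Finally, $\frac{s^2}2\|\cF\|_{L^2}^2=2\pi^2s^2|S|=2\pi^2(\Im\sqrt S)^2$.
\end{proof}

In particular, $s>0$ for every flow line.

\begin{proposition}\label{prop:fixed}
A flow line is a fixed point of the circle action if and only if $U=0$. In that case
\begin{equation}\label{eq:m}
 m=2P(\alpha+\gamma\cot\theta)
\end{equation}
is an integer, $\cL$ has holonomy $(-1)^m$ along the regular orbits, and $S=S_m$.
\end{proposition}

\begin{proof}
If $U=0$, the flow of $\cL$ covers the circle action and preserves $\cA$, so the class of $\cA$ is fixed. At time $2\pi$ this flow is a $\nabla$-parallel gauge transformation that preserves $\cA$. Its limit as $t\to+\infty$ preserves $\cA_+$, so it is $\pm1$. Its limit as $t\to-\infty$ is $\exp(-\pi m\h)$. Hence $m\in\Z$. Now $\zeta-\frac m{2P}=-\frac\gamma se^{-i\theta}$, and \eqref{eq:energy} gives $S=S_m$.

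Conversely, suppose that the class is fixed. Each rotation then carries $\cA$ to a gauge transform of a translate of $\cA$. The translation is trivial, because $t\mapsto\int_X|\cF|^2$ is integrable and nonzero, and so is not periodic. Consider the bundle automorphisms that cover rotations and preserve $\cA$. They form a closed group of isometries of the principal bundle, for the metric defined by $\nabla$, and they preserve a compact set. So they form a compact Lie group, and it surjects onto the circle. Thus $\xi$ lifts to an infinitesimal symmetry: $\Xi_\xi+\cD\lambda=0$ for some $\su$-valued function $\lambda$.

Put $\mu=e^{i\theta}(\lambda+i\varphi)$ and $\varrho=\Im\mu=s\lambda+c\varphi$. Then $\cD\mu=-W$, so $\nabla_t\mu=\cG_{t\xi}$, and Lemma \ref{lem:div} gives $\cD^*\cD\mu=-\kappa\overline{\nabla_t\mu}$. Together with \eqref{eq:U}, this yields
\[
 \cD^*\cD\varrho=\kappa\nabla_t\varrho,\qquad \cD\varrho=-e^{-i\theta}U\in L^2 .
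\]
By Kato's inequality, $d|\varrho|\in L^2$ and $(\dv\grad+\kappa\partial_t)|\varrho|\geqslant0$ on $\R\times Y$. Let $f(t)=\int_Y|\varrho|$. Then $e^{\kappa t}f'$ is nondecreasing and $f'\in L^2(\R)$, which forces $f'\geqslant0$.

Let $X'$ be the complement of a thin open tube around $K$. As $\cA_+$ is irreducible, for large $T$ we have $\|\varrho\|_{L^2}\lesssim\|\cD\varrho\|_{L^2}$ on $[T,T+1]\times X'$, and the right side tends to zero. The Poincar\'e inequality for $|\varrho|$ on $[T,T+1]\times Y$ now gives $\int_T^{T+1}f\to0$. Since $f$ is nonnegative and nondecreasing, $f=0$. Hence $U=0$.
\end{proof}

\section{The reduced equation}\label{sec:reduced}

Fix $\theta\in(0,\pi)$. Define $J$ on 1-forms by $J\eta=dt$, $J\,dt=-\eta$, $Je^1=e^2$, and $Je^2=-e^1$. We make the invertible, gauge equivariant change of variables
\begin{equation}\label{eq:B}
 B=\nabla+\cot\theta\,\Phi,\qquad \Psi=\csc\theta\,J\Phi,\qquad \cB=B+i\Psi .
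\end{equation}

\begin{proposition}\label{prop:reduce}
The connection $\cA$ solves \eqref{eq:KW} with $\Phi_t=0$ and $U=0$ if and only if $\cB$ is flat, $\Psi_\xi=0$, and
\begin{equation}\label{eq:Psi}
 \dv_B\Psi-\kappa\Psi_t+2c\,[\Psi_1,\Psi_2]=0 .
\end{equation}
\end{proposition}

\begin{proof}
The conditions $\Phi_t=0$ and $\Psi_\xi=0$ are the same. Given them, $\iota_\xi F_\cB$ is the derivative of $\cB$ along $\cL$, so it vanishes exactly when $U=0$. Assume this. In a local gauge with $\cL=\xi$ and $\nabla_t=\partial_t$,
\[
 \cA=d+A+i\phi+e^{-i\theta}\sigma\,\eta ,
\]
where $\sigma=-\varphi/s$, and $\sigma$ and the 1-forms $A,\phi$ are $t$-dependent fields on a chart of $\cO^\circ$. Let $\cF'$ be the curvature of $d+A+i\phi$ on this chart. The equations \eqref{eq:KW} become
\begin{gather}
 \dot A+i\dot\phi=-e^{-i\theta}\star\bigl(d_A\sigma-i[\phi,\sigma]\bigr),\label{eq:r1}\\
 e^{i\theta}\cF'_{12}+\kappa\sigma=\dot\sigma,\qquad\dv_A\phi=0.\label{eq:r2}
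\end{gather}
We have $B=d+A+\frac cs\phi$ and $\Psi=\psi-\sigma\,dt$, where $\psi=\frac1s\star\phi$. In these variables \eqref{eq:r1} reads $\dot B=[\psi,\sigma]$ and $\dot\psi=-d_B\sigma$. This is the vanishing of the $t1$ and $t2$ components of $F_\cB$. Next,
\[
 s\,(F_\cB)_{12}=\Im\bigl(e^{i\theta}\cF'_{12}\bigr)+i\dv_A\phi .
\]
So flatness of $\cB$ is equivalent to all of \eqref{eq:r1} and \eqref{eq:r2}, except for the real part of the first equation in \eqref{eq:r2}. For that part, $\Im\cF'_{12}=-s\dv_A\psi$ and $d+A=B+c\star\psi$ give
\[
 \Re\bigl(e^{i\theta}\cF'_{12}\bigr)-\tfrac cs\Im\bigl(e^{i\theta}\cF'_{12}\bigr)=\dv_A\psi=\dv_B\psi+2c\,[\psi_1,\psi_2].
\]
Thus the remaining equation is \eqref{eq:Psi}.
\end{proof}

We now fix the flat bundle $E$ and regard the Hermitian metric as the unknown. All metrics on $E$ have determinant one and are parallel along the orbits. In a local parallel frame a metric is a positive matrix $H$, and $Q=H^{-1}dH=-2i\Psi$. Equation \eqref{eq:Psi} becomes
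\begin{equation}\label{eq:T}
 \cT(H)\coloneqq\dv Q-\kappa Q_t+ic\,[Q_1,Q_2]=0 .
\end{equation}
Put $L=\dv\grad-\kappa\partial_t$. Then
\begin{equation}\label{eq:N}
 H^{-1}LH=\cT(H)+N,\qquad N=Q_t^2+Q_1^2+Q_2^2-ic\,[Q_1,Q_2].
\end{equation}

From now on $m\in\Z$, the angle $\theta\in(0,\pi)$ is given by \eqref{eq:m}, and
\[
 \Lambda=\Lambda_m,\qquad w=\gamma/s>0,\qquad v_0=2w(Pt-G).
\]
Note that $Lv_0=0$. Under \eqref{eq:B}, the connection $\cA_\zeta$ corresponds to
\begin{equation}\label{eq:Bminus}
 \cB_-=d+\frac m{2P}\h\,\varpi+\frac12\diag(-1,1)\,dv_0 .
\end{equation}

\section{On the analysis of the reduced equation}\label{sec:analysis}

Equation \eqref{eq:T} is elliptic on $\R\times\cO^\circ$. A leaf $\Sigma$ of $\ker\varpi$ is a punctured Riemann surface and a $P$-fold cyclic orbifold cover of $\cO^\circ$. To avoid orbifold points, we work equivariantly on $\R\times\Sigma$, or in uniformizing charts. Let $\dd(H,H')$ be the logarithm of the largest eigenvalue of $H^{-1}H'$. This is the distance in hyperbolic 3-space. The inequalities below are versions of those used in \cite{Do,Si}.

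\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item Any two metrics satisfy $L\,\dd(H,H')\geqslant-|\cT(H)|-|\cT(H')|$ weakly.
\item Let $H$ be a solution, and let $e\neq0$ be a local parallel section of $E$ or $\operatorname{End}E$. With $\perp$ denoting the part orthogonal to $e$,
\[
 L|e|^2\geqslant(1-|c|)\,|Qe|^2,\qquad 0\leqslant L\log|e|^2\leqslant2\,|(Qe)^\perp|^2/|e|^2 .
\]
\item Two solutions satisfy $L\cosh\dd(H,H')\geqslant(1-|c|)\,e^{-\dd(H,H')}|Q-Q'|_H^2$.
\item If $H$ is a solution and $\dot H=Hg$ is any variation, then $\frac12L|g|^2\geqslant\langle g,\dot\cT\rangle+(1-|c|)\,|\dot Q|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:N} holds in any rank, and $Q$ and $\cT$ act on tensor bundles through the Lie algebra representation. For a parallel section $e$ it gives $L|e|^2=\langle e,\cT e\rangle+\langle e,Ne\rangle$. With $\mathsf Z=Q_1+iQ_2$, and with $(\cdot,\cdot)$ the Hermitian product,
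\[
 \langle e,Ne\rangle=|Q_te|^2+\tfrac{1+c}2|\mathsf Z^*e|^2+\tfrac{1-c}2|\mathsf Ze|^2,\qquad
 \bigl|d|e|^2\bigr|^2=(e,Q_te)^2+|(e,\mathsf Ze)|^2 .
\]
Therefore
\[
 |e|^2L\log|e|^2=\langle e,\cT e\rangle+|(Q_te)^\perp|^2+\tfrac{1+c}2|(\mathsf Z^*e)^\perp|^2+\tfrac{1-c}2|(\mathsf Ze)^\perp|^2 .
\]
This proves (2). Take for $e$ the identity map $(\mathrm{Sym}^kE,H)\to(\mathrm{Sym}^kE,H')$. Then $L\log|e|^2\geqslant-k(|\cT(H)|+|\cT(H')|)$, and $\frac1k\log|e|^2\to\dd(H,H')$ uniformly as $k\to\infty$. This proves (1). For $k=1$ we have $|e|^2=\cosh\dd(H,H')$, and
\[
 L\cosh\dd(H,H')\geqslant\tfrac12\tr\bigl(H^{-1}H'(\cT(H')-\cT(H))\bigr)+(1-|c|)\,e^{-\dd(H,H')}|Q'-Q|_H^2 .
\]
This gives (3). For $H'=He^{\epsilon g}$, the terms of order $\epsilon^2$ give (4).
\end{proof}

\begin{lemma}\label{lem:mono}
Let $f\geqslant0$ be continuous on $\R\times\cO^\circ$, with $Lf\geqslant0$ weakly and $f\lesssim1+|t|$. Then $\sup f(t,\cdot)$ and $\int_\cO f(t,\cdot)$ are nonincreasing in $t$.
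\end{lemma}

\begin{proof}
The puncture is removable. For the first claim, apply the maximum principle to $f-\epsilon e^{\kappa t}$ on a half cylinder and let $\epsilon\to0$. If $\overline f(t)$ is the integral, then $e^{-\kappa t}\overline f{}'$ is nondecreasing. If it were positive somewhere, $\overline f$ would grow exponentially.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $H$ be a solution on a small ball of radius $R$, and suppose that $\dd(H,H_*)\leqslant D\leqslant D_0$ there, for a parallel metric $H_*$. Then $|Q|\lesssim D/R$ on the ball of radius $R/4$, and the $k$th derivatives of $Q$ at the center are $O(R^{-k-1})$. The constants depend only on $D_0$, $\theta$, $k$, and the metric on $Y$.
\end{lemma}

\begin{proof}
Test Lemma \ref{lem:ineq}(3), for the function $\cosh\dd(H,H_*)-1$, against a cutoff. This gives $\int|Q|^2\lesssim D^2R$ on the ball of radius $R/2$. Choose coordinates with $g_\cO=e^u(dx^2+dy^2)$, and apply Lemma \ref{lem:ineq}(4) to the translations of $H$ in $t$, $x$, and $y$. For $t$ we have $g=Q_t$, $\dot\cT=0$, and $|\dot Q|\geqslant|\partial_tQ_t|$. For $x$ we have $g=Q(\partial_x)$ and $\dot\cT=-(\partial_xu)(\partial_tQ_t-\kappa Q_t)$, and similarly for $y$. Adding and absorbing the terms with $\partial_tQ_t$, we find that $f=|Q_t|^2+|Q(\partial_x)|^2+|Q(\partial_y)|^2$ satisfies $Lf\geqslant-Cf$. The mean value inequality now bounds $Q$. The higher derivatives are bounded by elliptic regularity for $LH=HN$.
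\end{proof}

\section{The construction of flow lines}\label{sec:construction}

Fix a nonzero class in $V_m$. Then $P\nmid m$ by \eqref{eq:dim}, so $\Lambda^2$ has nontrivial meridional holonomy and no cohomology near the puncture. We can thus represent the class by a closed, $\Lambda^2$-valued 1-form $b$ with compact support in $\cO^\circ$. Let $E$ be the trivial bundle, with basis $e_1,e_2$, and with the flat connection
\[
 d+\frac m{2P}\h\,\varpi+\begin{pmatrix}0&b\\0&0\end{pmatrix}.
\]
It is a nonsplit extension of $\Lambda^{-1}$ by $\Lambda\not\cong\Lambda^{-1}$, so its parallel endomorphisms are scalars.

We use the following theorem of Simpson \cite{Si}, in the form given by Mochizuki \cite[Theorem 1.1 and Section 6]{Mo}. A \emph{filtered} flat bundle on a punctured compact Riemann surface is one in which a growth order $r^a$ is assigned to the parallel sections near each puncture, by a monodromy invariant filtration. The degree of a flat subbundle is the sum of its exponents $a$. A filtered flat bundle of degree zero is \emph{stable} if all its proper nonzero flat subbundles have negative degree.

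\begin{theorem}\label{thm:SM}
Let $\lambda\in\C^*$. A stable filtered flat bundle of degree zero has a Hermitian metric, unique up to a constant factor, with the following two properties. Parallel sections have the assigned growth, up to factors $r^{\pm\epsilon}$ for every $\epsilon>0$. The flat connection is $\nabla'+\lambda^{-1}\vartheta+\lambda\vartheta^*$, where the unitary connection $\nabla'$ and the $(1,0)$-form $\vartheta$ solve Hitchin's equations.
\end{theorem}

\begin{lemma}\label{lem:Hplus}
There is a $t$-independent solution $H_+$ to \eqref{eq:T} on $E$, at bounded distance from $\diag(e^{-2wG},e^{2wG})$. The corresponding connection $\cA_+$ is flat.
\end{lemma}

\begin{proof}
On $\Sigma$, the sections $e_1$ and $e_2$ are parallel near the puncture. Assign them the growth orders $r^{-w}$ and $r^w$. The extension remains nonsplit on the finite cover $\Sigma$, so $\C e_1$ is its only flat line subbundle, and this has negative degree. Apply Theorem \ref{thm:SM} with $\lambda=i\tan(\theta/2)$. The determinant of the metric is constant, and we normalize it to be one. By uniqueness, the metric $H_+$ is invariant under the deck group. With $i\phi=\vartheta+\vartheta^*$ we have
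\[
 \lambda^{-1}\vartheta+\lambda\vartheta^*=\cot\theta\,\phi+i\csc\theta\star\phi .
\]
So the connection given by \eqref{eq:B} is $\cA_+=\nabla'+i\phi$. By Hitchin's equations it is flat and $d_{\nabla'}^*\phi=0$. Hence $H_+$ solves \eqref{eq:T}. The distance $f$ from $H_+$ to the diagonal metric is $o(|\log r|)$, and $Lf$ is bounded below by Lemma \ref{lem:ineq}(1). So $f$ is bounded near the puncture.
\end{proof}

Let $\mathsf t$ be a smooth function of $t$ with $\mathsf t=t$ for $t\leqslant-1$ and $\mathsf t=0$ for $t\geqslant0$, and put
\[
 H_0=\diag\bigl(e^{2w(P\mathsf t-G)},e^{-2w(P\mathsf t-G)}\bigr).
\]
Since $Lv_0=0$ and $b$ has compact support, $|\cT(H_0)|\lesssim\min(1,e^{2wPt})$.

\begin{lemma}\label{lem:exist}
There is a solution $H$ to \eqref{eq:T} on $\R\times\cO^\circ$ and an $\epsilon>0$, such that
\[
 \dd(H,H_0)\lesssim\min(1,e^{\epsilon t}),\qquad |Q_t|\leqslant2wP,
\]
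and $H(\cdot+T)\to H_+$ in $C^\infty_{\mathrm{loc}}$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\R\times\Sigma$ be a compact, invariant domain with smooth boundary. We first solve \eqref{eq:T} on $\Omega$ with boundary value $H_0$. We use the continuity method, replacing $b$ by $ub$ with $u\in[0,1]$. For $u=0$ there is a diagonal solution, given by a linear Dirichlet problem. At any solution the linearized Dirichlet problem has index zero, and it is injective by Lemma \ref{lem:ineq}(4). This gives openness. By Lemma \ref{lem:ineq}(1) and the maximum principle, $\dd(H,H_0)\lesssim\operatorname{dist}(\cdot,\partial\Omega)$, uniformly in $u$. Lemma \ref{lem:grad}, on balls of radius comparable to the distance to $\partial\Omega$, then bounds $Q$ on $\Omega$. The $L^p$ and Schauder estimates for $LH=HN$ give closedness. The solution is unique by Lemma \ref{lem:ineq}(1), and hence equivariant.

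Take $0<\epsilon<\min(\kappa,2wP)$ and $f=\log(1+e^{\epsilon t})$. Then $-Lf\geqslant(\kappa-\epsilon)f'\gtrsim|\cT(H_0)|$. So $\dd(H,H_0)\lesssim f$, with a constant independent of $\Omega$. Exhaust $\R\times\Sigma$ by such domains. By Lemma \ref{lem:grad}, a subsequence of the solutions converges to a global solution $H$ with $\dd(H,H_0)\lesssim f$.

Lemma \ref{lem:mono} applies to $\dd(H,H_+)$, which is therefore bounded for $t\geqslant0$. This proves the first estimate. The lemma also applies to $\dd(H(\cdot+T),H)$, whose supremum over a slice tends to $2wP|T|$ as $t\to-\infty$. This proves the second.

Finally, integrate Lemma \ref{lem:ineq}(3) for $H$ and $H_+$ against cutoffs in $t$. As their distance is bounded for $t\geqslant0$, we get $\int_{t\geqslant1}|Q-Q_+|^2<\infty$. By Lemma \ref{lem:grad}, the translates $H(\cdot+T)$, for $T\geqslant0$, are precompact in $C^\infty_{\mathrm{loc}}$. Any limit $H_\infty$ as $T\to+\infty$ has $Q_\infty=Q_+$. So $H_+^{-1}H_\infty$ is a parallel endomorphism of $E$, and hence is the identity.
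\end{proof}

\begin{proposition}\label{prop:exist}
In a suitable unitary frame, the connection $\cA$ that corresponds to $H$ is a flow line of action $S_m$. In this frame $\cB-\cB_-$ decays exponentially as $t\to-\infty$, locally uniformly on $X$.
\end{proposition}

\begin{proof}
Let $\hat e_1,\hat e_2$ be the Gram--Schmidt frame, so that $e_1=e^{v/2}\hat e_1$ and $e_2=e^{-v/2}(\hat e_2-y\hat e_1)$. Here $v$ is a function and $y$ is a section of $\Lambda^2$ over $\R\times\cO^\circ$. In this frame
\begin{equation}\label{eq:frame}
 \cB-\cB_-=\begin{pmatrix}-\frac12d(v-v_0)&\beta\\0&\frac12d(v-v_0)\end{pmatrix},\qquad
 Q=\begin{pmatrix}dv&-\beta\\-\overline\beta&-dv\end{pmatrix},
\end{equation}
where $\beta=dy-y\,dv+e^vb$. By Lemmata \ref{lem:exist} and \ref{lem:grad} and interpolation, $\cB-\cB_-$ decays exponentially in every local $C^k$ norm as $t\to-\infty$. By Lemma \ref{lem:exist}, $\cA\to\cA_+$ as $t\to+\infty$, and $|\varphi|=\frac s2|Q_t|$ is bounded.

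Next we estimate $\cB-\cB_-$ near $K$, where $b=0$. All constants are independent of $t$. Since $\dd(H,H_0)$ is bounded, so is $y$. By Lemma \ref{lem:grad}, $|Q|\lesssim r^{-1}$ and the second derivatives of $y$ are $O(r^{-2})$. The endomorphism $\Pi$ with $\Pi e_1=e_1$ and $\Pi e_2=-e_2$ is parallel near $K$, and $|\Pi|^2=1+2|y|^2$. The off-diagonal entries of $[Q,\Pi]$ are $2\beta+4y\,dv$ and $-2\overline\beta$. As $dy=\beta+y\,dv$, Lemma \ref{lem:ineq}(2) gives
\begin{equation}\label{eq:y}
 L|y|^2\gtrsim|dy|^2 .
\end{equation}
Let $\mathsf m(R)=\sup_{r\leqslant R}|y|^2$. In the uniformizing chart, let $\mathbb B_R$ be a ball centered on the axis $r=0$. For $x\in\mathbb B_{R/8}$,
\[
 |y(x)|^2\lesssim\frac1{R^3}\int_{\mathbb B_{R/4}}|y|^2\lesssim\frac1R\int_{\mathbb B_{R/4}}|dy|^2\lesssim\frac1{R^3}\int_{\mathbb B_{R/2}}\bigl(\mathsf m(R)-|y|^2\bigr)\lesssim\mathsf m(R)-|y(x)|^2 .
\]
The first step is the mean value inequality. The second is the Poincar\'e inequality on meridians, where $\Lambda^2$ has nontrivial holonomy. The third is \eqref{eq:y}, tested against a cutoff. The fourth is the weak Harnack inequality for the nonnegative supersolution $\mathsf m(R)-|y|^2$. It follows that $\mathsf m(R/8)\leqslant\frac C{C+1}\mathsf m(R)$, and so $|y|\lesssim r^{2\delta}$ for some $\delta\in(0,\frac12)$. By interpolation $|dy|\lesssim r^{\delta-1}$, and hence $|\beta|\lesssim r^{\delta-1}$.

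By Lemma \ref{lem:ineq}(2), $|L(v-v_0)|\leqslant2|\beta|^2\lesssim r^{2\delta-2}$. Also, $v-v_0$ has uniformly bounded oscillation on balls of a fixed radius centered on the axis. Green's representation on these balls gives
\[
 |d(v-v_0)|(x)\lesssim1+\int|x-x'|^{-2}\,r(x')^{2\delta-2}\,dx'\lesssim r(x)^{2\delta-1}.
\]
By \eqref{eq:frame} and \eqref{eq:B}, $|\cA-\cA_\zeta|\lesssim r^{\delta-1}$.

Since $U=0$ and $\varphi$ is bounded, \eqref{eq:on} gives $\|\chi\cF\|_{L^2}^2\lesssim1+\|d\chi\|_{L^2}\|\chi\cF\|_{L^2}$. So $\cF\in L^2$.

It remains to see that $\cA_+$ is irreducible. It satisfies $|\cA_+-\cA_\zeta|\lesssim r^{\delta-1}$, so its meridional holonomy has eigenvalues $e^{\pm2\pi i\zeta}$. It has $\varphi=0$, so its holonomy along each orbit is that of $E$. Along a regular orbit this is $(-1)^m$. A regular orbit is homologous to $P$ meridians. If $\cA_+$ were reducible, we would get $e^{2\pi iP\zeta}=\pm1$, which is false because $\gamma>0$. Thus $\cA$ is a flow line, and $S=S_m$ by Proposition \ref{prop:fixed}.
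\end{proof}

\section{The proofs of Main Theorems \ref{M1} and \ref{M2} and Corollary \ref{cor}}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem \ref{M1}]
The inequality follows from \eqref{eq:energy}, and equality means $U=0$. By Proposition \ref{prop:fixed}, this is equivalent to being a fixed point, and it implies $S=S_m$. Conversely, $S=S_m$ gives equality. An isolated point of $\cM(S)$ has an open stabilizer in the circle, and so is fixed.
\end{proof}

Let $\cA$ be a flow line of action $S_m$. By Propositions \ref{prop:energy} and \ref{prop:reduce}, it defines a flat bundle $E$, with connection $\cB$, and a solution $H$ to \eqref{eq:T}.

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item The parallel sections that decay as $t\to-\infty$ form a flat subbundle isomorphic to $\Lambda$. Thus $E$ is an extension of $\Lambda^{-1}$ by $\Lambda$. Its class lies in $V_m$, and is defined up to scale.
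\item Near $K$, the parallel sections that decay as $r\to0$ form a flat line subbundle $\Lambda'\neq\Lambda$. There is an $r_0>0$ with the following property. In a parallel frame along any radial segment, and for $r\leqslant r_0$, the metric $H(r)$ is at uniformly bounded distance from the point at distance $2w\log(r_0/r)$ on the geodesic ray from $H(r_0)$ to the ideal point $\Lambda'$.
\item The extension class is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Bminus}, parallel sections satisfy $\partial_te=(wP\diag(1,-1)+o(1))\,e$ as $t\to-\infty$. Such an equation has exactly one line of decaying solutions, and this line converges to $\C(1,0)$. Parallel transport along a fixed path in $X$, at time $t$, converges to that of $\cB_-$. So these lines form a flat subbundle, with the holonomy of $\Lambda$. The holonomy of $E$ along the regular orbits is central by Proposition \ref{prop:fixed}, so the extension class comes from $\cO^\circ$.

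(2) Along radial segments, $\partial_re=(-\frac wr\diag(1,-1)+O(r^{\delta-1}))\,e$, uniformly in $t$. The error has integral $O(r_0^\delta)$ over $(0,r_0]$. Take $r_0$ small and apply Levinson's theorem \cite[Chapter 3, Section 8]{CL}. All solutions satisfy $|e(r)|\lesssim(r_0/r)^w|e(r_0)|$. There is exactly one line of decaying solutions. On it $|e(r)|$ is comparable to $(r/r_0)^w|e(r_0)|$, and at $r_0$ it is close to $\C(0,1)$. These estimates give the statement about $H(r)$. Parallel transport around meridians, along orbits, and over unit intervals in $t$ is bounded as $r\to0$, because $r\Psi$, $\Psi_\xi$, and $\Psi_t$ are bounded. So the decaying lines form a flat subbundle. It differs from $\Lambda$, which is close to $\C(1,0)$ at $r_0$ when $t\ll0$.

(3) Suppose that the extension splits. Then $\Lambda'$ extends to a flat line subbundle over $M$ with unitary holonomy. Indeed, if $P\nmid m$, the meridional holonomy has distinct eigenvalues, and $\Lambda'$ is the second summand. If $P\mid m$, the holonomy of $E$ is central. Let $e$ be a multivalued parallel section of $\Lambda'$. The function $u=\log|e|^2-2wG$ is locally bounded on $\R\times\cO$, and $Lu\geqslant2w\kappa P$ by Lemma \ref{lem:ineq}(2). Its average over $\cO$ satisfies $\overline u''-\kappa\overline u'\geqslant2w\kappa P>0$. But $|\partial_tu|\leqslant|Q_t|=\frac2s|\varphi|$, so $\overline u'\to0$ as $t\to+\infty$ by Proposition \ref{prop:energy}. This is a contradiction.
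\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
Lemma \ref{lem:class} defines a map $\cM(S_m)\to\mathbb P(V_m)$. It is surjective by Proposition \ref{prop:exist}, since there $e_1$ decays as $t\to-\infty$. Along each orbit, $\cA_+$ has the same holonomy as $E$, up to conjugacy. This gives the traces. We may now assume that $V_m\neq0$, so $P\nmid m$.

\smallskip
\emph{Injectivity.} Two flow lines with the same image give two solutions $H$ and $H'$ on one flat bundle $E$, with the same subbundle $\Lambda$. They also have the same $\Lambda'$, since it is the other eigenline of the meridional holonomy. Fix $x_0\in X$ and a nonzero $e\in\Lambda_{x_0}$. For $T\ll0$ choose $T'$ such that $|e|_{H'(T')}=|e|_{H(T)}$, and such that $T'\to-\infty$ as $T\to-\infty$. Put
\[
 H'_T=H'(\cdot+T'-T),\qquad f_T=\dd(H,H'_T).
\]
We claim that $\int_\cO f_T(T,\cdot)\to0$. At $x_0$, take special unitary frames for $H(T)$ and $H'(T')$ whose first vectors lie in $\Lambda$. In these frames the identity of $E$ is an upper triangular matrix with diagonal entries of modulus one. It intertwines two upper triangular meridional holonomies, which have the same noncentral diagonal part, and whose off-diagonal entries tend to zero. So its own off-diagonal entry tends to zero. Both connections converge to $\cB_-$, for which constant diagonal matrices are parallel. Hence $f_T(T,\cdot)\to0$ locally uniformly on $\cO^\circ$. The distance between asymptotic geodesic rays is nonincreasing. So by Lemma \ref{lem:class}(2), $f_T(T,\cdot)$ is also bounded near the puncture, uniformly in $T$. The claim follows.

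The function $f_T$ is Lipschitz in $t$, because $Q_t$ and $Q'_t$ are bounded. By Lemmata \ref{lem:ineq}(1) and \ref{lem:mono}, $\int_\cO f_T(t,\cdot)\to0$ as $T\to-\infty$, for every fixed $t$. If $T'-T\to+\infty$ along a sequence, then $\partial_tH'_T\to0$, and $H$ would be independent of $t$. This contradicts Lemma \ref{lem:class}(1). If $T'-T\to-\infty$, then $H'_T$ would tend to zero on $\Lambda$, which is also impossible. So $T'-T$ has a finite limit point, and $H$ is a translate of $H'$. By \eqref{eq:B}, the two flow lines agree up to translation and gauge.

\smallskip
\emph{Nondegeneracy.} We may take $\cA$ as in Proposition \ref{prop:exist}. Let $a$ be a decaying Jacobi field, and let dots denote derivatives at $\cA$. Linearizing Lemma \ref{lem:div} gives $\cD^*\cD\Im a_t=0$. So $\Im a_t=0$, as in Proposition \ref{prop:energy}. By \eqref{eq:U},
\[
 \dot U(a)=e^{i\theta}\bigl(s\,\cL a-\cD\varrho\bigr),\qquad\varrho=\Im(e^{i\theta}a_\xi).
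\]
Apply \eqref{eq:off} to $\cA+u\chi a$, with $u\in\R$. The right side changes with $u$ by the divergence of a compactly supported form. So the left side integrates to zero. As $U$, $W-W'$, and $\nu$ vanish at $u=0$, the terms of order $u^2$ give
\[
 \|\dot U\|_{L^2}^2=-\int_M\langle\omega\dot U,\dot W-\dot W'\rangle+\int_M\langle\dot U_\xi,\dot\nu\rangle,
\]
with all derivatives taken in the direction $\chi a$. Since $a$ is a Jacobi field, $\dot W-\dot W'$ and $\dot\nu$ are bilinear in $d\chi$ and $a$. The components $1$ and $2$ of $\dot W-\dot W'$ are $O(|d\chi|(|a_t|+|a_\xi|)+|\partial_t\chi||a|)$, so they tend to zero in $L^2$. Its $\xi$ component vanishes. Its $t$ component and $\dot\nu$ are $O(|d\chi||a|)$, so they tend to zero in $L^1$, and they are paired with $\dot U_t$ and $\dot U_\xi$, which are bounded. Hence $\dot U(a)=0$.

Thus $s\,\cL a=\cD\varrho$, and $a$ differs from its average over the flow of $\cL$ by an infinitesimal gauge transformation. Replace $a$ by this average. Then $\cD\varrho=0$, so $\varrho=0$, and every $\cA+ua$ has $U=0$. For such connections, the proof of Proposition \ref{prop:reduce} writes each of the two systems of equations as linear combinations of the other. So $\dot\cB$ is $d_\cB$-closed and solves the linearization of \eqref{eq:Psi}. As $t\to+\infty$ we have $\dot\cB\to0$ and $H\to H_+$, so the class of $\dot\cB$ in $H^1(X;\ad E)$ is zero. Write $\dot\cB=d_\cB g$. Then $\cL g=\dot\cB_\xi=0$.

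We show that $g$ is bounded and has a limit as $t\to-\infty$. Let $X'=\{r\geqslant r_0\}$, with $r_0$ small. For $t\geqslant0$, $g$ is bounded on $X'$, because $\ad E$ has no nonzero parallel sections there. Write $g=g_0\h+g^\perp$, with $g^\perp$ off-diagonal. For some $\epsilon>0$ and all $t\leqslant0$, we have $|d_{\cB_-}g|\lesssim e^{\epsilon t}(1+|g|)$ on $X'$. The meridional holonomy of $\cB_-$ fixes no nonzero off-diagonal matrix. So, with suprema over $\{t\}\times X'$,
\[
 \sup|g^\perp|+\sup|dg_0|\lesssim e^{\epsilon t}\bigl(1+\sup|g|\bigr).
\]
By Gronwall's lemma, $g$ is bounded on $\R\times X'$, and converges to a constant complex multiple of $\h$ as $t\to-\infty$. In the same way, on the meridian of radius $r\leqslant r_0$,
\[
 \sup|g^\perp|+r\sup|\partial_rg_0|\lesssim r^\delta\bigl(1+\sup|g|\bigr),
\]
uniformly in $t$. So $g$ is bounded on $M$.

The infinitesimal translation $\iota_{\partial_t}\cF$ corresponds to $g=i\Psi_t$, which is bounded and tends to $iwP\h$ as $t\to-\infty$. After subtracting a real multiple of it, $\Im g\to0$ as $t\to-\infty$. The variation $d_\cB g$ of the connection is gauge equivalent to the variation $\dot H=2iH\Im g$ of the metric, and this has $\dot\cT=0$. By Lemma \ref{lem:ineq}(4), $L|\Im g|^2\geqslant0$. By Lemma \ref{lem:mono}, $\int_\cO|\Im g|^2$ is nonincreasing, and it tends to zero as $t\to-\infty$. So $g$ is $\su$-valued, and $a=\cD g$.
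\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:dim}, $V_m$ is a line if $m$ is divisible by neither $p$ nor $q$, and is zero otherwise. So the first two claims follow from Main Theorems \ref{M1} and \ref{M2}. The flow line of action $S_m$ ends at a connection with
\[
 \mathbb T(\cA_+)=\frac{16}P\sin^2\frac{\pi m}p\,\sin^2\frac{\pi m}q .
\]
The rest is the residue computation of \cite{HiM}. The Borel sum of \eqref{eq:series} is
\[
 \sqrt{\frac P{\pi\hbar}}\int_{\sqrt\hbar\,\R}e^{-Px^2/\hbar}\,\tau(2\pi i\zeta+x)\,dx ,
\]
as the substitution $u=Px^2$ turns this into the Laplace transform of the Borel transform. The function $\tau$ is bounded away from its poles. These are simple, and lie at $\pi im/P$, for $m$ divisible by neither $p$ nor $q$, with residues $\frac2P(-1)^{m+1}\sin\frac{\pi m}p\sin\frac{\pi m}q$. The $m$th pole is at $x_m=-2\pi i(\zeta-\frac m{2P})$, and $Px_m^2=-4\pi^2S_m$. So the contour meets it exactly when $\hbar\in-S_m\R_+$. Since $\gamma>0$, these rays are distinct. The jump across the $m$th ray is
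\[
 \pm2\pi i\sqrt{\frac P{\pi\hbar}}\cdot\frac2P\sin\frac{\pi m}p\sin\frac{\pi m}q\cdot e^{4\pi^2S_m/\hbar}=\pm\,e^{4\pi^2S_m/\hbar}\,Z_{\cA_+}(\hbar).
\]
On all other rays the contour meets no pole, and the sum in \eqref{eq:jump} is empty.
\end{proof}

\end{document}
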